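# A Sharp Upper Limit on the Exciton Binding Energy in Quantum Wires of Arbitrary Cross-Section

Claude

*Autonomous unpublished manuscript*

*We bound the exciton binding energy in a quantum wire of any cross-section with finite barriers, within the effective mass approximation. It never exceeds the binding energy of a donor on the axis of the round wire that has the same conduction band offset and the same electron subband edge. The bound is sharp and holds at every Coulomb coupling. It implies a limit that depends on the band offset alone, given by the binding energy of hydrogen in a magnetic field. For strong confinement we also show that round wells are asymptotically optimal when the hole is mobile and has an isotropic transverse mass. For GaAs/AlAs, the largest binding energy over all shapes lies between 28 and 54 meV.*

## 1 Introduction

The exciton binding energy $E_b$ diverges in an ideal one-dimensional wire [1]. Real barriers are finite, so a wire that is made too thin releases its carriers into the surrounding material. Each pair of materials should therefore have a largest attainable $E_b$. This number matters for excitonic devices at room temperature.

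Szymanska [2], and Szymanska, Littlewood and Needs [3], studied this question for T-shaped wires by diagonalising the electron-hole Hamiltonian. Their largest value was 25.8 meV, for 10 Å GaAs/AlAs wells. They proposed about 25 meV as an upper limit and suggested turning to other materials. That limit rests on a finite list of structures of one shape. Moreover, diagonalisation in a finite basis estimates $E_b$ from below.

Other calculations also treat selected geometries, including T-shaped [4] and cylindrical [5] wires. Rossi, Goldoni and Molinari [6] found numerically that V- and T-shaped wires share one relation between $E_b$ and the exciton radius (see also the discussion in [7]). Such a relation does not say how small the radius can be made. Gerlach et al. [8] derived upper bounds for rectangular quantum wells by splitting the Hamiltonian. We know of no sharp upper bound that covers all wire cross-sections.

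The closest mathematical results are due to Chiti [9] and Kohler-Jobin [10]; see [11] for recent developments. They compare a hard-wall domain with a ball of equal first eigenvalue or equal torsion, and we borrow the idea of matching the eigenvalue. An exciton requires more. The barriers are finite, the state is not a transverse eigenfunction, and the kinetic energy along the wire must also be controlled. We meet these requirements with a rearrangement built from Halperin's level function [12].

In Section 2 we define the model, construct the rearrangement and prove that it lowers the energy. In Section 3 we derive the three main theorems and compare them with [2]. Appendix A shows that a round GaAs/AlAs wire exceeds the 25 meV limit.

## 2 The model

We use the Hamiltonian of [2], in units with $\hbar^2/2m_e=1$:

$$H=h_e+h_h-\sigma\partial_z^2-\lambda W_z(\mathbf r_e-\mathbf r_h),\qquad W_z(\mathbf r)=(\rho^2+z^2)^{-1/2}. \tag{1}$$

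Here $\mathbf r_e,\mathbf r_h\in\mathbb R^2$ are the transverse positions, $\rho=|\mathbf r|$, and $z$ is the separation along the wire. The constants are $\sigma=m_e/\mu_z\ge1$, with $\mu_z$ the reduced mass along the wire, and $\lambda=e^2/4\pi\epsilon_0\epsilon$. The electron Rydberg is $\mathrm{Ry}=\lambda^2/4$.

The electron operator is $h_e=-\nabla^2+V_e$. The hole operator $h_h$ has potential $V_h$ and possibly anisotropic masses. The potentials are arbitrary measurable functions with

$$0\le V_e\le U,\qquad 0\le V_h\le U_h.$$

This includes symmetric and asymmetric T-shaped wires, V-grooves, graded profiles and arrays of wires. The subband edges are $E=\inf\operatorname{spec}h_e$ and $E_h=\inf\operatorname{spec}h_h$, and we assume $0<E<U$ and $0<E_h<U_h$. The binding energy is

$$E_b=E+E_h-\inf\operatorname{spec}H.$$

### 2.1 The Round Comparison Wire

Put $k=\sqrt E$, $\kappa=\sqrt{U-E}$ and

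$$\Gamma(\rho)=\kappa K_1(\kappa\rho)/K_0(\kappa\rho).$$

Let $R$ be the unique solution of

$$kJ_1(kR)/J_0(kR)=\Gamma(R),\qquad 0<kR<j_1, \tag{2}$$

where $j_n$ are the positive zeros of $J_0$. The round well $V_0$ equals $0$ for $\rho<R$ and $U$ outside. Its ground state energy is $E$. Its normalised ground state $\chi$ is proportional to $J_0(k\rho)$ in the core and to $K_0(\kappa\rho)$ outside.

Write $\gamma=-\chi'/\chi$, so that $\gamma=\Gamma$ for $\rho\ge R$. We use four standard facts:

- $\Gamma$ decreases, because $K_0$ is log-convex.
- $\rho\Gamma$ increases, because $(\rho\Gamma)'=\rho(\Gamma^2-\kappa^2)$.
- $\rho\Gamma\le\kappa\rho+\frac12$, because $\sqrt t\,e^tK_0(t)$ increases.
- In the core, $\gamma/\rho=\sum_n 2k^2/(j_n^2-k^2\rho^2)$ increases.

The binding energy of a donor on the axis of this wire, with longitudinal mass $\mu_z$, is

$$D(E,U)=E-\inf\operatorname{spec}\left(-\nabla^2+V_0-\sigma\partial_z^2-\lambda W_z\right). \tag{3}$$

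### 2.2 Method for Rearranging the Wave Function

In this subsection $\chi$ may be any normalised, positive, radial, non-increasing $C^1$ function, and $\gamma=-\chi'/\chi$.

For $0\le\psi\in L^2(\mathbb R^2)$, let $u=\psi^*$ be the symmetric decreasing rearrangement [13], and put $f=u/\chi$. Use $m=\int_{|\mathbf r|<\rho}\chi^2$ as the radial variable. Let $\hat M$ be the least concave majorant on $[0,1]$ of

$$M(m)=\int_0^m f^2\,dm'.$$

We define

$$\hat f=(\hat M')^{1/2},\qquad \psi^\#=\hat f\chi .$$

Thus $\hat f^2$ is the level function [12] of $f^2$, and $\hat f$ is non-increasing. On the *contact set* $\mathcal C=\{\hat M=M\}$ we have $\hat f=f$ almost everywhere. On each complementary interval, called a *gap*, $\hat f$ is constant.

**Lemma 1.** *The map $\psi\mapsto\psi^\#$ has the following properties.*

*(i) $\|\psi^\#\|=\|\psi\|$.*

*(ii) $\int W(\mathbf r-\mathbf r_0)\psi^2\le\int W(\psi^\#)^2$ for every $\mathbf r_0$ and every radial non-increasing $W\ge0$.*

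*(iii) $\|\psi_1^\#-\psi_2^\#\|\le\|\psi_1-\psi_2\|$.*

*(iv) If $u$ is Lipschitz with compact support, then so is $\hat f$, and*

$$\int\chi^2|\nabla\hat f|^2=\int_{\mathcal C}\chi^2|\nabla f|^2\le\int(|u'|-\gamma u)_+^2 .$$

*Proof.* Property (i) follows from $\hat M(0)=0$ and $\hat M(1)=M(1)$.

The integral of $\hat f^2-f^2$ over an initial segment of a gap is non-negative, and over a whole gap it vanishes. The layer-cake formula therefore gives

$$\int wf^2\,dm\le\int w\hat f^2\,dm \tag{4}$$

whenever $w\ge0$ is non-increasing on each gap. Together with the Hardy–Littlewood inequality, this proves (ii).

For (iii), take $w=(\hat f_2+\delta)/(\hat f_1+\delta)$ with $\delta>0$. Then $w$ is non-increasing on the gaps of $f_1$, and $1/w$ is non-increasing on the gaps of $f_2$. By Hardy–Littlewood and (4),

$$2\langle\psi_1,\psi_2\rangle\le2\int f_1f_2\,dm\le\int\left(wf_1^2+\frac{f_2^2}{w}\right)dm\le\int\left[(\hat f_2+\delta)\hat f_1+(\hat f_1+\delta)\hat f_2\right]dm .$$

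Letting $\delta\to0$ gives $\langle\psi_1,\psi_2\rangle\le\langle\psi_1^\#,\psi_2^\#\rangle$. With (i) this proves (iii).

In case (iv), $M$ is $C^1$, so $\hat f=f$ at every point of $\mathcal C\cap(0,1)$. Beyond the support of $u$ we have $\hat M=M=M(1)$. Hence $\hat f$ is Lipschitz with compact support. Its derivative vanishes on the gaps and equals $f'\le0$ almost everywhere on $\mathcal C$. Finally, $-\chi f'=|u'|-\gamma u$. ∎

Property (iii) will control the kinetic energy along the wire. Contraction properties of this kind are familiar from monotone regression [14].

### 2.3 Method for Estimating the Energy

Let $\chi$ again be the ground state of the round well. Define

$$Q[\psi]=\int|\nabla\psi|^2+(V_e-E)\psi^2,$$

and define $Q_0$ in the same way with $V_0$.

By the Allegretto–Piepenbrink theorem [15, Theorem C.8.1], the equation $h_e\Phi=E\Phi$ has a positive solution, which need not be square integrable. Elliptic regularity gives $\Phi\in W^{2,p}_{\rm loc}$ for all finite $p$. The field $\mathbf a=-\nabla\ln\Phi$ is therefore continuous and satisfies $\nabla\cdot\mathbf a=E-V_e+|\mathbf a|^2$. For compactly supported Lipschitz functions, integration by parts gives

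$$Q[\psi]=\int|\nabla\psi+\psi\mathbf a|^2,\qquad Q_0[f\chi]=\int\chi^2|\nabla f|^2. \tag{5}$$

The finite barrier limits the flux of $\mathbf a$ through any closed curve.

**Lemma 2.** *Let $\Sigma$ be a simple closed polygon of length $2\pi\ell$, and let $\mathbf n$ be either its inward or its outward unit normal. Then*

$$\oint_\Sigma\mathbf a\cdot\mathbf n\le2\pi\ell\,\Gamma(\ell).$$

*Proof.* Let $\Omega$ be the side into which $\mathbf n$ points. Let $\varphi$ be Lipschitz, compactly supported and equal to 1 on $\Sigma$. Expanding $\int_\Omega|\nabla\varphi+\varphi\mathbf a|^2\ge0$ and using $V_e-E\le\kappa^2$ gives

$$\oint_\Sigma\mathbf a\cdot\mathbf n\le\int_\Omega|\nabla\varphi|^2+\kappa^2\varphi^2 .$$

By approximation we may take $\varphi=K_0(\kappa(\ell+d))/K_0(\kappa\ell)$, where $d$ is the distance from $\Sigma$. This is the method of parallel curves [16,17].

The integrand on the right is a decreasing function of $d$. By Sz.-Nagy's inequality [18], the part of $\Omega$ with $d<t$ has area at most $2\pi\ell t+\pi t^2$. The integral is therefore at most its value for the exterior of a circle of radius $\ell$, which is $2\pi\ell\,\Gamma(\ell)$. ∎

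**Proposition 3.** *For every non-negative $\psi\in H^1(\mathbb R^2)$,*

$$Q_0[\psi^\#]\le Q[\psi].$$

*Proof.* The map $\#$ is continuous in $L^2$, and $Q_0$ is lower semicontinuous. It is therefore enough to treat an $H^1$-dense class. We take $\psi$ continuous, piecewise affine and compactly supported, with $\nabla\psi\ne0$ almost everywhere on $\{\psi>0\}$. Then $u=\psi^*$ is Lipschitz and strictly decreasing on its support.

We split the first integral in (5) at the level $t_R=u(R)$.

*Levels below $t_R$.* Let $0<t<t_R$ differ from the values of $\psi$ at the vertices, and write $t=u(\rho)$, so that $\rho>R$. The set $\{\psi=t\}$ consists of disjoint simple closed polygons $\Sigma_j$, of lengths $2\pi\ell_j$. The isoperimetric inequality gives $\sum_j\ell_j^2\ge\rho^2$. Put

$$s_j=\oint_{\Sigma_j}\frac1{|\nabla\psi|},\qquad p_j=\oint_{\Sigma_j}|\nabla\psi|,\qquad I_j=\oint_{\Sigma_j}\frac{|\nabla\psi+\psi\mathbf a|^2}{|\nabla\psi|}.$$

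The coarea formula gives $s:=\sum_j s_j=2\pi\rho/|u'(\rho)|$.

Apply Lemma 2 with $\mathbf n=-\nabla\psi/|\nabla\psi|$, and then the Cauchy–Schwarz inequality:

$$p_j-2\pi\ell_jt\,\Gamma(\ell_j)\le-\oint_{\Sigma_j}\mathbf n\cdot(\nabla\psi+\psi\mathbf a)\le\sqrt{I_jp_j}.$$

The resulting lower bound for $I_j$ increases with $p_j$, and $p_js_j\ge(2\pi\ell_j)^2$. Hence

$$I_j\ge s_j\left(\frac{2\pi\ell_j}{s_j}-t\,\Gamma(\ell_j)\right)_+^2. \tag{6}$$

Let $\tau=(|u'(\rho)|-t\,\Gamma(\rho))_+$. We claim that $\sum_jI_j\ge s\tau^2$, and may assume $\tau>0$. Put $\beta=\tau^2+2t\,\Gamma(\rho)\tau$. Let $T(\ell)$ be the positive root of $T^2+2t\,\Gamma(\ell)T=\beta$, so that $T(\rho)=\tau$. Then $T$ increases, because $\Gamma$ decreases. Also

$$\frac{\ell}{T(\ell)}=\frac{\sqrt{\beta\ell^2+t^2\ell^2\Gamma(\ell)^2}+t\ell\,\Gamma(\ell)}{\beta}$$

increases, because $\ell\,\Gamma(\ell)$ does.

It follows that $\sum_j\ell_jT(\ell_j)\ge\rho\tau$. Indeed, if some $\ell_j\ge\rho$, that term suffices. Otherwise $\ell_jT(\ell_j)\ge\ell_j^2\tau/\rho$ for every $j$, and we use $\sum_j\ell_j^2\ge\rho^2$.

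Now apply $X_+^2\ge2TX-T^2$ in (6), with $T=T(\ell_j)$. This gives

$$\sum_jI_j\ge4\pi\sum_j\ell_jT(\ell_j)-\beta s\ge4\pi\rho\tau-\beta s=s\tau^2,$$

as claimed. Integrating over $t$, with $s\,|dt|=2\pi\rho\,d\rho$, we obtain

$$\int_{\psi\le t_R}|\nabla\psi+\psi\mathbf a|^2\ge\int_{\rho>R}(|u'|-\gamma u)_+^2\ge\int_{\mathcal C\cap\{\rho>R\}}\chi^2|\nabla f|^2. \tag{7}$$

*Levels above $t_R$.* If $\hat f(R)>0$, put $\omega=\hat f(R)/\hat f$ for $\rho<R$ and $\omega=1$ outside. If $\hat f(R)=0$, put $\omega=0$. In the second case $u$ vanishes for $\rho\ge R$, since $\hat M$ cannot have zero slope on a gap. In both cases let $v=\omega u$.

We check that $u'\le v'\le0$ almost everywhere in the core.

- On a gap, $\omega$ is a constant in $[0,1]$, so $v'=\omega u'$.
- On $\mathcal C$, we have $v'=\hat f(R)\chi'$ and $u'=f'\chi+f\chi'$, with $f'\le0$ and $f\ge\hat f(R)$.

Thus $v=F(u)$ for a Lipschitz function $F$ with $0\le F'\le1$ and $F(t)=t$ on $[0,t_R]$. Since $F(\psi)=\psi$ where $\psi\le t_R$, equation (5) gives

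$$\begin{aligned}
\int_{\psi>t_R}|\nabla\psi+\psi\mathbf a|^2&\ge Q[\psi]-Q[F(\psi)]\\
&=\int\left(1-F'(\psi)^2\right)|\nabla\psi|^2+(V_e-E)\left(\psi^2-F(\psi)^2\right)\\
&\ge\int|\nabla u|^2-|\nabla v|^2-E(u^2-v^2).
\end{aligned}$$

The last step uses $V_e\ge0$ and the Pólya–Szegő inequality for $G(\psi)$, where $G'=(1-F'^2)^{1/2}$ and $G(0)=0$.

As $u=v$ outside the core, the final expression equals

$$Q_0[u]-Q_0[v]=\int_{\rho<R}\chi^2\left(|\nabla f|^2-|\nabla(\omega f)|^2\right).$$

The integrand is non-negative on the gaps, and $\nabla(\omega f)=0$ almost everywhere on $\mathcal C\cap\{\rho<R\}$. Therefore

$$\int_{\psi>t_R}|\nabla\psi+\psi\mathbf a|^2\ge\int_{\mathcal C\cap\{\rho<R\}}\chi^2|\nabla f|^2. \tag{8}$$

Adding (7) and (8), and using Lemma 1(iv) and (5), completes the proof. ∎

## 3 Results

### 3.1 Upper Limit for the Binding Energy

**Theorem 1.** *For every wire of Section 2 and every $\lambda>0$,*

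$$E_b\le D(E,U). \tag{9}$$

*No smaller bound holds for all transverse hole masses. In the round wire, $E_b\to D(E,U)$ as these masses tend to infinity at fixed $\sigma$.*

*Proof.* Since $h_h\ge E_h$, it suffices to show, for each fixed $\mathbf r_h$, that

$$h_e-E-\sigma\partial_z^2-\lambda W_z(\mathbf r_e-\mathbf r_h)\ge-D .$$

Take a normalised $\Psi(\mathbf r_e,z)\in H^1(\mathbb R^3)$. We may assume $\Psi\ge0$. Apply $\#$ in $\mathbf r_e$ for each $z$.

- The norm is unchanged, by Lemma 1(i).
- The Coulomb attraction does not decrease, by Lemma 1(ii), and its centre moves to the axis.
- We have $\|\partial_z\Psi^\#\|\le\|\partial_z\Psi\|$, by Lemma 1(iii) applied to difference quotients.
- The transverse energy does not increase, by Proposition 3.

The energy of $\Psi$ is thus at least that of $\Psi^\#$ in the round donor problem (3), which is at least $-D$.

For sharpness, take $V_e=V_0$ and $V_h=0$ in the core. Use the trial state $\psi(\mathbf r_e,z)\varphi(\mathbf r_h)$, where $\psi$ is a near-minimiser of (3) and $\varphi$ is supported in $|\mathbf r_h|<\delta$. The hole kinetic energy vanishes as the transverse masses grow. The Coulomb energy then tends to its on-axis value as $\delta\to0$. Since $E_h\ge0$, we obtain $\liminf E_b\ge D$. ∎

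A search over all two-particle geometries is thereby bounded by a one-particle problem with a single adjustable radius.

We may also discard the entire hole Hamiltonian, including its motion along $z$. The same proof then gives (9) with $\sigma=1$ for *any* hole Hamiltonian with spectrum bounded below by $E_h$. This form includes multiband models with valence band mixing.

### 3.2 Dependence on the Band Offset

Choose the length unit so that $\lambda=2$ and $\mathrm{Ry}=1$. Let

$$\mathcal E(B)=-\inf\operatorname{spec}\left(-\nabla^2-\partial_z^2+\tfrac14B^2\rho^2-B-2W_z\right).$$

This is the ground state binding energy of hydrogen, in Rydbergs, in a magnetic field of $B$ atomic units.

**Theorem 2.** *For every wire with conduction band offset at most $U$, and for any valence band model,*

$$E_b\le\mathrm{Ry}\;\mathcal E\!\left((4-2\sqrt2)\,\frac{U}{\mathrm{Ry}}\right). \tag{10}$$

*Proof.* Suppose first that $\gamma(\rho)\le B\rho/2$ for all $\rho$. Let $\psi$ belong to the dense class of Proposition 3, and put $u=\psi^\#=\hat f\chi$. This function is radial and non-increasing, and $|u'|-\gamma u=\chi|\hat f'|\ge0$. Hence

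$$Q[\psi]\ge Q_0[u]=\int(|u'|-\gamma u)^2\ge\int\left(|u'|-\tfrac12B\rho u\right)_+^2 .$$

Rearrange $u$ once more, using the Gaussian weight $e^{-B\rho^2/4}$ in Lemma 1. By part (iv), the last integral bounds the energy of the new function for the operator $-\nabla^2+B^2\rho^2/4-B$.

The composite map still has properties (i)–(iii), and the energy inequality extends to $H^1$ as before. The proof of Theorem 1, with $\sigma=1$, now gives $E_b\le\mathcal E(B)$.

It remains to bound $\gamma/\rho$. By Section 2.1 its maximum is at $\rho=R$. Put $\xi=kR$, $\zeta=\kappa R$ and $\eta=R\gamma(R)$, so that

$$\frac{\gamma(R)}{R}=\frac{U\eta}{\xi^2+\zeta^2}.$$

In the core, $(\rho\gamma)'=\rho(k^2+\gamma^2)$ and $\gamma\le\eta\rho/R^2$. Integration gives $\xi^2\ge2\eta-\eta^2/2$. Section 2.1 also gives $\zeta\ge\eta-\frac12$. For $\eta\ge\frac12$ it follows that

$$\xi^2+\zeta^2\ge\eta+\tfrac12\eta^2+\tfrac14\ge\left(1+\tfrac1{\sqrt2}\right)\eta .$$

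For $\eta<\frac12$ the same bound follows from $\xi^2\ge\frac74\eta$. Thus $\gamma/\rho\le(2-\sqrt2)U$, and we may take $B=(4-2\sqrt2)U$. ∎

Since $\mathcal E(B)\sim\ln^2B$ for large $B$ [19], the binding energy grows at most as $\mathrm{Ry}\,\ln^2(U/\mathrm{Ry})$, whatever the shape.

### 3.3 Wires with a Mobile Hole

Theorem 1 ignores the transverse spread of the hole. We now include it for strong confinement, meaning $\lambda\to0$ at fixed offsets. By scaling, this is the limit of deep barriers.

**Theorem 3.** *Fix the masses and the offsets, and let the transverse hole mass be isotropic. Let $S$ be the supremum of $E_b$ over all $V_e,V_h$. Let $S^\circ$ be the supremum over concentric round electron and hole wells, whose radii may differ. Then*

$$0\le\sqrt{S/\mathrm{Ry}}-\sqrt{S^\circ/\mathrm{Ry}}\longrightarrow0\qquad(\lambda\to0).$$

*The same holds when both subband edges are prescribed.*

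In this limit $\sqrt{E_b/\mathrm{Ry}}$ diverges logarithmically, and changing the wire size by a fixed factor shifts it by a constant [1,20]. The theorem is therefore precise enough to resolve the effect of shape.

*Proof.* Take $\lambda_n\to0$ and any sequence of wires. After passing to a subsequence, the two edges converge.

If both limits lie strictly between zero and the corresponding offset, choose the round wells with these limiting edges. Otherwise choose any fixed pair of round wells. Let $w(z)$ be the average of $W_z(\mathbf r_e-\mathbf r_h)$ in their product ground state $\chi_e\chi_h$. Put

$$K_n=h_e+h_h-E-E_h\ge0,\qquad b_n(z)=-\inf\operatorname{spec}(K_n-\lambda_nW_z).$$

We first show that

$$\limsup_n\,b_n(z)/\lambda_n\le w(z)\qquad(z\ne0). \tag{11}$$

Because $W_z\le1/|z|$, near-minimisers have $\langle K_n\rangle\to0$. It is enough to prove $\limsup\langle W_z\rangle\le w(z)$ for normalised, compactly supported $\Psi_n\ge0$ with $\delta_n=\langle K_n\rangle\to0$.

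*Degenerate edges.* Suppose $E\to0$ or $E\to U$; the hole is treated identically. Rearrange in $\mathbf r_e$ for each $\mathbf r_h$, and put $t_n=\|\nabla_e\Psi_n^\#\|^2$. Proposition 3 gives

$$t_n\le\delta_n+E\int_{|\mathbf r_e|<R}(\Psi_n^\#)^2 .$$

If $E\to0$, then $t_n\to0$. If $E\to U$, then $R\to0$ by (2). The integral is at most $CR\sqrt{t_n}$ by the Gagliardo–Nirenberg inequality, so again $t_n\to0$. Lemma 1(ii) and Gagliardo–Nirenberg then give $\langle W_z\rangle\le C\|W_z\|_3\,t_n^{1/3}\to0$.

*Product states.* Now let both limiting edges be interior, and consider $\Theta=\varphi_e(\mathbf r_e)\varphi_h(\mathbf r_h)\ge0$. Rearrange each factor with respect to its own round well.

The interaction does not decrease. This follows from Riesz's inequality [13] and two applications of Lemma 1(ii), since a convolution of radial non-increasing functions is radial and non-increasing. The transverse energy does not increase, by Proposition 3.

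For large $n$ the round wells have spectral gaps bounded away from zero, and their ground states converge. Splitting off the ground state component therefore gives, for each $\varepsilon>0$ and large $n$,

$$\langle\Theta,W_z\Theta\rangle\le(w(z)+\varepsilon)\|\Theta\|^2+C_\varepsilon\langle\Theta,K_n\Theta\rangle. \tag{12}$$

*General states.* Let $\Phi=\Phi_e\Phi_h$ be the product of the positive solutions of Section 2.3. By the analogue of (5), $\int\Phi^2|\nabla(\Psi_n/\Phi)|^2\le C\delta_n$.

For $X,c\in\mathbb R^4$, put $\theta_c(X)=L^{-2}\theta((X-c)/L)$. Here $\theta\ge0$ is a smooth product of a function of $\mathbf r_e$ and a function of $\mathbf r_h$, supported in the unit cube, with $\int\theta^2=1$. Then $\int\theta_c^2\,dc=1$ and $\int|\nabla\theta_c|^2dc=C/L^2$.

Let $A_c$ be the corresponding cube of side $L$, and let $\nu_c$ be the mean of $\Psi_n/\Phi$ over $A_c$. Harnack's inequality bounds $\sup_{A_c}\Phi/\inf_{A_c}\Phi$ independently of $c$ and $n$, because the potentials are uniformly bounded. Poincaré's inequality then gives

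$$\int dc\int_{A_c}(\Psi_n-\nu_c\Phi)^2\le C_L\delta_n .$$

The functions $\Theta_c=\nu_c\theta_c\Phi$ are product states, and they satisfy

$$\int\|\theta_c\Psi_n-\Theta_c\|^2dc\le C_L\delta_n,$$

$$\int\langle\Theta_c,K_n\Theta_c\rangle\,dc\le C\iint\nu_c^2\Phi^2|\nabla\theta_c|^2\le\frac C{L^2}+C_L\delta_n .$$

Since $\langle W_z\rangle=\int\langle\theta_c\Psi_n,W_z\theta_c\Psi_n\rangle\,dc$, inequality (12) yields

$$\limsup_n\langle W_z\rangle\le w(z)+\varepsilon+C\,C_\varepsilon/L^2 .$$

Letting $L\to\infty$ and then $\varepsilon\to0$ proves (11).

*Motion along the wire.* Put $d_n=(b_n/\lambda_n-w)_+$. For $\lambda_n\le1$ we have

$$b_n/\lambda_n\le\min(1/|z|,\;U+1).$$

The second bound follows from $K_n\ge\lambda_nK_n$ and the planar hydrogen inequality $-\nabla^2-1/\rho\ge-1$. Also $1/|z|-w(z)\le C|z|^{-3}$. By (11) and dominated convergence, $\int d_n\,dz\to0$.

We have the operator inequality

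$$H-E-E_h\ge-\sigma\partial_z^2-\lambda_n(w+d_n).$$

Let $\varphi>0$ be the normalised ground state of the right side, with energy $-\sigma\alpha^2$. Its logarithmic derivative $p$ obeys $p'\le\alpha^2-p^2$ on the whole line. Hence $|p|\le\alpha$, since otherwise $p$ would diverge at a finite point. It follows that $\|\varphi\|_\infty^2\le\|\varphi\|\,\|\varphi'\|\le\alpha$.

Using $\chi_e\chi_h\varphi$ as a trial state in the round wells gives

$$\sigma\alpha^2\le S^\circ+\lambda_n\alpha\int d_n\,dz .$$

Therefore

$$\sqrt{E_b}\le\sqrt\sigma\,\alpha\le\sqrt{S^\circ}+\frac{\lambda_n}{\sqrt\sigma}\int d_n\,dz=\sqrt{S^\circ}+o(\sqrt{\mathrm{Ry}}).$$

The sequence was arbitrary, so both statements follow. ∎

### 3.4 Comparison with Other Calculations

We take the parameters of [2]: $m_e=0.067m_0$, $\epsilon=13.2$, and the conduction band offsets used there. This gives $\mathrm{Ry}=5.232$ meV.

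The high-precision results of Kravchenko, Liberman and Johansson [21], rounded upwards, are

$$\mathcal E(50)=6.036,\qquad\mathcal E(100)=7.580,\qquad\mathcal E(200)=9.455 .$$

To pass to other fields, let $e(Z)$ be the binding energy at $B=1$ with nuclear charge $Z$. This function is convex, and $e(0)=0$. Scaling gives $\mathcal E(B)=B\,e(B^{-1/2})$. Hence $\mathcal E(B)\le\sqrt{B/B_0}\,\mathcal E(B_0)$ for $B\ge B_0$. Theorem 2 then yields Table 1.

**Table 1.** Binding energies in GaAs/Al$_x$Ga$_{1-x}$As wires.

| $x$ | $U$ (meV) | $B$ | Largest symmetric T-wire value in [2] (meV) | Upper limit for all shapes (meV) |
|---|---|---|---|---|
| 0.35 | 283.7 | 63.6 | 17.1 | 36 |
| 0.56 | 462.9 | 103.7 | 19.7 | 41 |
| 1.00 | 1036.1 | 232.1 | 25.8 | 54 |

The last two columns answer different questions. One lists values found for particular wires, while the other is a bound that no cross-section can exceed.

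A limit for all shapes has to lie above 25 meV. Appendix A proves that, with the hole masses of [2], a round GaAs/AlAs wire has $E_b>28$ meV. Within this model, therefore,

$$28\ \text{meV}<\sup_{\text{shapes}}E_b<54\ \text{meV}\qquad\text{for GaAs/AlAs}.$$

In particular, a change of shape alone can raise $E_b$ above $k_BT=25.9$ meV at 300 K.

### 3.5 Accuracy of the Results

Theorems 1 and 2 involve no truncation of the basis, no finite box and no expansion in the coupling. Theorem 1 is sharp in the sense stated there. The constant in Theorem 2 is not claimed to be optimal, and neither are the entries of Table 1. Their only numerical inputs are the material parameters and the three values from [21].

As in [2], we assume a parabolic conduction band, and the same electron mass and dielectric constant in the well and the barrier. Mass mismatch, image charges and the indirect valleys of AlAs lie outside the model. They can matter in very thin wires, including the one in Appendix A.

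## 4 Summary and Future Directions

We have replaced a limit inferred from selected T-shaped wires by bounds that hold for every cross-section. We have shown:

- that $E_b$ is at most the on-axis donor binding energy of the round wire with the same offset and subband edge, and that this bound is sharp;
- that the conduction band offset alone limits $E_b$, for any valence band model;
- that concentric round wells are asymptotically optimal for a mobile hole of isotropic transverse mass.

Three questions remain open:

- Are round wells exactly optimal for a mobile hole at finite coupling?
- Which shape is best when the hole mass is anisotropic, or when both carriers must share one interface?
- What is the sharp limit within the class of T-shaped wires?

## Appendix A: A Round GaAs/AlAs Wire

We use $\hbar^2/2m_0=3810$ meV Å$^2$, $\lambda=1091$ meV Å, $U=1036$ meV and $U_h=558$ meV. One transverse hole mass is $0.38m_0$. The other, and the mass along the wire, lie between $0.69m_0$ and $0.71m_0$ [2]. The calculation needs only tabulated Bessel functions.

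*Electron.* Choose $\xi=kR=1.4$. Equation (2) gives $\eta=1.3385$, $\zeta=0.913$ and $R=12.38$ Å.

The probability inside a radius $\rho\le R$ is $\pi\rho^2(\chi^2+\chi'^2/k^2)$. The probability outside a radius $\rho\ge R$ is $\pi\rho^2(\chi'^2/\kappa^2-\chi^2)$. These sum to one at $\rho=R$, which fixes $\chi(0)$. Dividing each by $\rho$ and integrating gives the mean of $\ln\rho$. The results are

$$\pi\chi(0)^2=\frac{\zeta^2}{R^2J_1(\xi)^2(\xi^2+\zeta^2)}<0.00665\ \text{Å}^{-2},\qquad e^{\langle\ln\rho\rangle}=Re^{1/\eta-1}<9.63\ \text{Å}.$$

*Hole.* The hole occupies a well of the same radius. Radial trial functions bound $E_h$ by the ground state energy for the harmonic mean mass $0.49m_0$, for which $\xi^2+\zeta^2=11.0$. At $\xi=1.85$,

$$\xi J_1(\xi)/J_0(\xi)=3.46>\zeta+\tfrac12 .$$

The root of (2) therefore lies below $1.85$, and $E_h<174$ meV.

States that are odd in either transverse coordinate lie above the lowest $p$ level for the isotropic mass $0.71m_0$. That level solves

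$$-\xi J_0(\xi)/J_1(\xi)=\zeta K_0(\zeta)/K_1(\zeta),\qquad \xi^2+\zeta^2=15.94 .$$

At $\xi=2.95$ the left side is $2.00$, while the right side is at least $\zeta^2/(\zeta+\frac12)>2.26$. The level therefore lies above 304 meV.

Let $\chi_h$ be the exact hole ground state and $y_i$ a transverse coordinate. The function $y_i\chi_h$ is odd, and $\langle y_i\chi_h,(h_h-E_h)y_i\chi_h\rangle=\hbar^2/2m_{hi}$. Hence

$$\langle|\mathbf r_h|^2\rangle\le\frac{3810\,(1/0.69+1/0.38)}{304-174}\ \text{Å}^2<120\ \text{Å}^2 .$$

*Exciton.* The logarithmic potential of $\chi^2$ is radial, and its slope is at most $\pi\chi(0)^2\rho$. Thus $\bar\rho=\exp\langle\ln|\mathbf r_e-\mathbf r_h|\rangle$ satisfies

$$\bar\rho\le9.63\,\exp\left(\tfrac12\times0.00665\times120\right)\text{Å}<14.4\ \text{Å}.$$

Take the trial state $\chi\,\chi_h\,e^{-z^2/4s^2}$. At transverse separation $\rho$, the average of $W_z$ over $z$ is $e^tK_0(t)/(\sqrt{2\pi}\,s)$, with $t=\rho^2/4s^2$. Since $e^tK_0(t)\ge\ln(2/t)-\gamma_{\rm E}$, where $\gamma_{\rm E}$ is Euler's constant,

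$$E_b\ge\frac{\lambda}{\sqrt{2\pi}\,s}\left(\ln\frac{8s^2}{\bar\rho^2}-\gamma_{\rm E}\right)-\frac{\hbar^2}{8\mu_zs^2}.$$

For $s=40$ Å the first term exceeds 38.5 meV and the second is below 9.8 meV. Therefore $E_b>28$ meV.
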